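# Zigzags and the bundle of quadrics of a general cover of the line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bujokas and Patel proved that the bundle of quadrics of a general degree $d$, genus $g$ cover of $\mathbb P^1$ is balanced when $g\ge (d-1)(d-3)$. We give a short proof. We glue $d$ copies of $\mathbb P^1$ along zigzag paths and let the nodes collide. The limiting bundle is an explicit sum of line bundles, one for each diagonal of a $d$-gon. A supplementary argument lowers the bound to $g\ge(\lfloor d/2\rfloor-2)(d-1)$, which is optimal.

## 1. Introduction

Let $\alpha\colon C\to\mathbb P^1$ be a cover of degree $d$ by a smooth connected curve of genus $g$, over an algebraically closed field of characteristic zero. Put
$$n=g+d-1.$$
The Tschirnhausen bundle
$$E=(\alpha_*\mathcal O_C/\mathcal O)^\vee\subset(\alpha_*\mathcal O_C)^\vee=\alpha_*\omega_\alpha$$
has rank $d-1$ and degree $n$. The *bundle of quadrics* $F$ is the kernel of the multiplication map $\mu\colon\operatorname{Sym}^2E\to\alpha_*\omega_\alpha^{2}$. It is zero for $d\le3$, so we assume $d\geq 4$.

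The bundle $F$ is the first syzygy bundle in the relative canonical resolution of Schreyer [Sch] and Casnati–Ekedahl [CE, Theorem 2.1]. The sequence
$$0\to F\to \operatorname{Sym}^2E\xrightarrow{\ \mu\ }\alpha_*\omega_\alpha^{2}\to0 \tag{1}$$
is exact, so $F$ has rank $d(d-3)/2$ and slope $2n/d$.

A bundle on $\mathbb P^1$ is *balanced* if the degrees of its line bundle summands differ by at most one. Let $\mathcal H_{d,g}$ be the Hurwitz space of simply branched covers.

**Theorem A** (Bujokas–Patel [BP, Main Theorem and §4]). *If $n=a(d-1)+bd$ with integers $a,b\ge0$, then $F$ is balanced for a general cover in $\mathcal H_{d,g}$. In particular, this holds whenever $g\ge(d-1)(d-3)$.*

### Previous work

To my knowledge, the proof in [BP] is the only earlier proof of Theorem A, and its bound is the best previously known for arbitrary $d$. That proof degenerates to an admissible cover of a chain of rational curves. It then needs three ingredients:

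- a criterion for a bundle on such a chain to be balanced;
- a translation of that criterion into conditions on quadrics, which depends on the parity of $d$;
- a maximal rank theorem and a "transverse residues" theorem for chains of rational normal curves.

Bopp and Hoff [BH1] determined when the general $F$ is balanced in the range $d+1<g\le 2d-2$. They conjectured that it is balanced for all $g\ge 2d-2$, and verified this for $g\le23$ in [BH2].

### What is new

The main contribution is the proof of Theorem A in §§2–3. It replaces the three ingredients above with two short lemmas of linear algebra. The base curve remains $\mathbb P^1$, there is no induction, and one argument covers both parities of $d$.

The same construction gives the optimal bound. This is proved in §4, which is not needed for Theorem A.

**Theorem B.** *Let $g_0=(\lfloor d/2\rfloor-2)(d-1)$. If $g\ge g_0$, then $F$ is balanced for a general cover in $\mathcal H_{d,g}$. If $d\ge6$ and $g=g_0-1$, then $F$ is unbalanced for every cover in $\mathcal H_{d,g}$.*

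In particular, the conjecture of Bopp and Hoff fails for $(d,g)=(10,26)$.

### Sources of ideas

Using $a$ blocks of genus zero and $b$ blocks of genus one is the idea of [BP]. Gluing sheets and then smoothing is a standard device; see for example [DP]. The zigzag paths are those of Walecki's decomposition of the complete graph [Lu]. The quadrics in Lemma 2 are the usual monomial equations of a $d$-gon of lines. The space $V$ below is the Specht module of the partition $(d-2,2)$, whose relation to $F$ is studied in [CVZ]. No result of these papers is used in the proofs.

### Standard facts

Besides (1), we use the following.

- The space $\mathcal H_{d,g}$ is irreducible (Clebsch and Hurwitz; see [Fu]).
- In an algebraic or holomorphic family of bundles $G$ on $\mathbb P^1$, each of the conditions
$$\text{balanced;}\qquad\text{all summands have degree}\ge m;\qquad\text{all summands have degree}\le m \tag{2}$$
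is open. This is semicontinuity, applied to $h^1(\operatorname{End}G)$, $h^1(G(-m-1))$ and $h^0(G(-m-1))$ respectively.

The Hurwitz space and its balanced locus are defined over $\mathbb Q$, so it suffices to work over $\mathbb C$. Let $t$ be the coordinate on $\mathbb C\subset \mathbb P^1$.

## 2. Graph covers

Take $d$ copies of $\mathbb P^1$, called *sheets* and indexed by $\mathbb Z/d$. Over each of finitely many distinct points of $\mathbb C$, glue two of the sheets to form a node. We call the result $\alpha\colon X\to\mathbb P^1$ a *graph cover*. Define $E_X$ and $F_X=\ker\mu$ as above.

These bundles are explicit. Let $e_i$, for $i\in\mathbb Z/d$, be the standard basis of $\mathbb C^d$, and let $W\subset\mathbb C^d$ be the subspace of vectors with coordinate sum zero. The sheaf $\alpha_*\mathcal O_X\subset\mathcal O^d$ consists of the tuples $(\varphi_i)$ with $\varphi_i(p)=\varphi_j(p)$ whenever sheets $i$ and $j$ are glued over $p$. Dualizing, $E_X$ is the sheaf of meromorphic $W$-valued functions given near such a point by
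$$E_X=W\otimes\mathcal O+\mathcal O\cdot\frac{e_i-e_j}{t-p}, \tag{3}$$
and equal to $W\otimes\mathcal O$ elsewhere. The map $\mu$ is coordinatewise multiplication. Thus, away from the nodes,
$$F_X=V\otimes\mathcal O,\qquad\text{where } V=\ker(\operatorname{Sym}^2W\to\mathbb C^d).$$
Products of vectors will always be taken in the symmetric square.

The map $\mu$ is again surjective. Away from the nodes, $e_i=\mu\big((e_i-e_j)(e_i-e_l)\big)$ for distinct $i,j,l$. At a node as in (3), put $z=t-p$ and $u=(e_i-e_j)/z$. There $\omega_\alpha$ is generated by $u+\sum_{l\ne i,j}e_l$, so $\alpha_*\omega_\alpha^2$ is generated by
$$\frac{e_i+e_j}{z^2}=\mu(u^2),\qquad \frac{e_i}{z}=\mu\big(u(e_i-e_l)\big),\qquad e_l=\mu\big((e_l-e_i)(e_l-e_j)\big)\qquad(l\ne i,j).$$
In particular, $F_X$ has rank $d(d-3)/2$.

**Lemma 1.** *Let $X$ be a connected graph cover with $n=g+d-1$ nodes. If $F_X$ satisfies one of the conditions (2), then so does $F$ for a general cover in $\mathcal H_{d,g}$.*

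*Proof.* Over a small disc $|z|<\rho$ around the image of a node, $X$ is the disjoint union of $d-2$ discs and the curve $w^2=z^2$. Replace this curve by $w^2=z^2-\varepsilon$. For small $\varepsilon$ it still has two sheets $w=\pm z\sqrt{1-\varepsilon/z^2}$ over the annulus $\rho/2<|z|<\rho$, so it glues to the rest of $X$.

Doing this at every node gives a flat family of covers. For $\varepsilon\neq0$ they are smooth and connected with $2n$ simple branch points, so they lie in $\mathcal H_{d,g}$. The map $\mu$ is defined for the whole family and is surjective on each member. Its kernel is therefore a vector bundle restricting to $F$ on each member. Now apply openness of (2) and irreducibility of $\mathcal H_{d,g}$. ∎

Call an unordered pair $\{r,r'\}$ in $\mathbb Z/d$ a *diagonal* if $r-r'\not\equiv0,\pm1$. There are $d(d-3)/2$ diagonals. Given an ordering $v_1,\dots,v_d$ of the sheets, with subscripts read modulo $d$, put
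$$y_r=e_{v_{r+1}}-e_{v_r}\qquad(r=1,\dots,d).$$

**Lemma 2.** *Suppose that, over an open set $D\subset\mathbb C$, every node of $X$ joins two cyclically consecutive sheets $v_r,v_{r+1}$. Let $f_r=\prod(t-p)$, the product over those $p\in D$ at which $v_r$ and $v_{r+1}$ are glued. Then the sections*
$$\frac{y_r\,y_{r'}}{f_r\,f_{r'}},\qquad\{r,r'\}\text{ a diagonal}, \tag{4}$$
*form a frame of $F_X$ over $D$. In particular, taking no nodes, the products $y_ry_{r'}$ indexed by diagonals form a basis of $V$.*

*Proof.* By (3), the sections $u_r=y_r/f_r$ generate $E_X$ over $D$. They satisfy $\sum f_ru_r=0$. For a diagonal $\{r,r'\}$, the vectors $y_r$ and $y_{r'}$ have disjoint supports, so $u_ru_{r'}$ is a section of $F_X$. The number of these sections equals the rank of $F_X$. It thus suffices to show that they are independent in the fibre of $\operatorname{Sym}^2E_X$ at each $p\in D$.

At most one of the numbers $f_r(p)$ is zero. Since $E_X$ has rank $d-1$, sending $T_r$ to $u_r(p)$ identifies the symmetric algebra of its fibre with
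$$\mathbb C[T_1,\dots,T_d]/(\ell),\qquad \ell=\sum_r f_r(p)T_r.$$
Suppose that a linear combination $q$ of the diagonal monomials $T_rT_{r'}$ equals $\ell\ell'$ for a linear form $\ell'$. Fix $r$ and set all variables except $T_r,T_{r+1}$ equal to zero. This kills $q$ but not $\ell$, so it kills $\ell'$. As $r$ is arbitrary, $\ell'=0$, and hence $q=0$. ∎

## 3. Proof of Theorem A

Put $x_i=e_i-e_{i-1}$. By Lemma 2, the products $x_ix_j$ indexed by diagonals $\{i,j\}$ form a basis of $V$.

For an integer $k$, the *$k$-th zigzag* is the following ordering of $\mathbb Z/d$:
$$(v_1,\dots,v_d)=(k,\ k-1,\ k+1,\ k-2,\ k+2,\ \dots).$$
With $y_1,\dots,y_d$ defined by this ordering, let
$$U_k=\operatorname{span}\{\,y_ry_{r'} : 1\le r,\ \ r+2\le r'\le d-1\,\}\subset V.$$
This omits exactly the $d-3$ basis vectors $y_ry_d$, so $U_k$ has codimension $d-3$. The key point is that all the $U_k$ are coordinate subspaces for the single basis $x_ix_j$.

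**Lemma 3.** *The space $U_k$ is spanned by the basis vectors $x_ix_j$ with $i+j\not\equiv 2k,\,2k+1\pmod d$.*

*Proof.* Shifting all indices, we may assume $k=0$. Using $y_r+y_{r+1}=e_{v_{r+2}}-e_{v_r}$, we get an equality of lists of $d$ vectors:
$$(y_1,\ y_1+y_2,\ y_2+y_3,\ \dots,\ y_{d-2}+y_{d-1},\ y_{d-1})=(-x_0,\ x_1,\ -x_{-1},\ x_2,\ -x_{-2},\ \dots).$$
Every $x_i$ occurs once on the right. The indices of neighbouring entries have sum $0$ or $1$, and the indices of entries two places apart differ by $1$.

So if $\{i,j\}$ is a diagonal with $i+j\not\equiv0,1$, then $x_i$ and $x_j$ are at least three places apart. Expanding their product by means of the left-hand list shows that $x_ix_j\in U_0$.

It remains to compare dimensions. The $2d$ ordered pairs $(i,-i)$ and $(i,1-i)$ realize every difference modulo $d$ exactly twice. Hence exactly $d-3$ diagonals have $i+j\equiv0$ or $1$, and this is the codimension of $U_0$. ∎

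**Proposition 4.** *For integers $a,b\ge0$, not both zero, there is a connected graph cover $X$ with $a(d-1)+bd$ nodes such that $F_X$ is balanced.*

*Proof.* Let $0<|s|<1/(4d)$. For each $k=0,\dots,a+b-1$, take the $k$-th zigzag $v_1,\dots,v_d$ and glue sheet $v_r$ to sheet $v_{r+1}$ over the point $t=k+rs$. Do this

- for $r=1,\dots,d-1$ if $k<a$, forming a path;
- for $r=1,\dots,d$ if $k\ge a$, forming a cycle.

This gives a connected graph cover $X_s$ with $a(d-1)+bd$ nodes.

Outside the closed discs $|t-k|\le\frac14$, the bundle $F_{X_s}$ is $V\otimes\mathcal O$. On the disc $|t-k|<\frac12$ it has the frame (4), where $f_r=t-k-rs$, except that $f_d=1$ when $k<a$. The resulting transition matrices on the annuli $\frac14<|t-k|<\frac12$ are holomorphic in $(t,s)$ and invertible, including at $s=0$. So the bundles $F_{X_s}$ extend to a holomorphic family of vector bundles with a fibre $F_0$ at $s=0$. We take only the limit of the bundles, and need no limit of the curves.

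Setting $s=0$ in (4) describes $F_0$. It is the sheaf of meromorphic $V$-valued functions such that:

- the only poles are at $t=0,\dots,a+b-1$, and they have order at most two;
- for $k<a$, the coefficient of $(t-k)^{-2}$ lies in $U_k$.

By Lemma 3, these conditions apply separately to each coordinate in the basis $x_ix_j$. The coordinate of $x_ix_j$ may have a double pole at each of the $a+b$ points $k$, except that it may have only a simple pole when $k<a$ and $i+j\equiv2k$ or $2k+1$. Therefore
$$F_0\cong\bigoplus_{\text{diagonals }\{i,j\}}\mathcal O(2a+2b-w_{ij}),$$
where $w_{ij}$ is the number of integers in $\{0,1,\dots,2a-1\}$ congruent to $i+j$ modulo $d$. Each $w_{ij}$ equals $\lfloor 2a/d\rfloor$ or $\lceil 2a/d\rceil$. So $F_0$ is balanced, and hence so is $F_{X_s}$ for all small $s\ne0$. ∎

*Proof of Theorem A.* The first assertion follows from Proposition 4 and Lemma 1. If $g\ge(d-1)(d-3)$, then $n\ge(d-1)(d-2)$. Division with remainder gives $n=q(d-1)+b$ with $0\le b\le d-2\le q$. Thus $n=(q-b)(d-1)+bd$ has the required form. ∎

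## 4. The optimal bound

Put $h=\lfloor d/2\rfloor\ge2$. We will bound the degrees of the summands of $F$ from above and from below using different graph covers. The slope of $F_X$ is $2n/d$ for a connected graph cover with $n$ nodes, by the deformation in Lemma 1.

**Lemma 5.** *For every integer $c\ge h$, there is a connected graph cover with $cd-\lceil d/2\rceil$ nodes for which all summands of $F$ have degree at most $2c-1$.*

*Proof.* If $c\ge\lceil d/2\rceil$, apply Proposition 4 with $a=\lceil d/2\rceil$ and $b=c-a$. The resulting bundle is balanced of slope at most $2c-1$, as required.

The remaining case is $d=2h+1$ and $c=h$. Let $X=X_s$ be the cover of degree $2h$ constructed in Proposition 4 with $(a,b)=(h,0)$ and $s$ small. Then $F_X$ is a sum of copies of $\mathcal O(2h-1)$. On each of the $h$ discs, $E_{X_s}$ has the frame $y_r/f_r$ with $1\le r\le 2h-1$. So it specializes at $s=0$ to $W\otimes\mathcal O(h)$, and $E_X$ is a sum of copies of $\mathcal O(h)$.

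Attach one more sheet to $X$ over $h-1$ new points. The resulting connected cover $X'$ has
$$h(2h-1)+h-1=hd-\lceil d/2\rceil$$
nodes. By (3), the coordinate of the new sheet gives an exact sequence
$$0\to E_X\to E_{X'}\to\mathcal O(h-1)\to0.$$
Let $K$ be the kernel of the induced map $\operatorname{Sym}^2E_{X'}\to\mathcal O(2h-2)$. This map is the new coordinate of $\mu$, so $F_{X'}\subset K$. Moreover, $K/\operatorname{Sym}^2E_X\cong E_X(h-1)$ and $F_{X'}\cap\operatorname{Sym}^2E_X=F_X$. We obtain an exact sequence
$$0\to F_X\to F_{X'}\to E_X(h-1).$$
Both outer bundles are sums of copies of $\mathcal O(2h-1)$, so $H^0(F_{X'}(-2h))=0$. ∎

*Proof of Theorem B.* **Balancedness.** The hypothesis $g\ge g_0$ says that $n\ge(h-1)(d-1)$. Write $n=cd-m$ with $0\le m<d$. If $m\le c$, then $n=m(d-1)+(c-m)d$ and Theorem A applies.

Otherwise $n<c(d-1)$. This forces $c\ge h$, and hence $m\ge h+1$. Thus
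$$(c-1)d<n\le cd-\lceil d/2\rceil.$$

By (3), adding a node to a graph cover enlarges the sheaves $E$ and $F$ without changing their ranks. So adding nodes preserves a lower bound on the degrees of the summands of $F$, and removing nodes preserves an upper bound.

Proposition 4 gives a connected graph cover with $(c-1)d$ nodes for which all summands have degree $2c-2$. Add nodes until there are $n$. By Lemma 1, all summands of the general $F$ have degree at least $2c-2$.

Next take the cover of Lemma 5. Remove nodes, keeping a spanning tree of the dual graph, until $n$ remain. By Lemma 1, all summands of the general $F$ have degree at most $2c-1$. Both bounds hold on a dense open subset of $\mathcal H_{d,g}$, so the general $F$ is balanced.

**Sharpness.** This argument extends the example $(d,g)=(6,4)$ of [BP, §2]; compare also [BH1]. Take any cover in $\mathcal H_{d,g}$ with $g=g_0-1$, so that
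$$n=(h-1)(d-1)-1=(h-1)d-h.$$
The slope of $E$ is less than $h-1$, so $E$ has a summand of degree at most $h-2$. Hence $H^1\big((\operatorname{Sym}^2E)(2-2h)\big)\neq0$.

On the other hand, the line bundle $\omega_\alpha^2\otimes\alpha^*\mathcal O(2-2h)$ has degree
$$4n-2(h-1)d=(2g-2)+2(d-h)>2g-2,$$
so its $H^1$ vanishes. By (1), $H^1(F(2-2h))\ne0$. That is, $F$ has a summand of degree at most $2h-4$. But the slope of $F$ is $2n/d=2h-2-2h/d\ge2h-3$, so $F$ is not balanced. ∎
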